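\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rb}{\overline{\mathcal R}_g}
\newcommand{\Zb}{\overline Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\ram}{\mathrm{ram}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Bud's Hurwitz divisor as a discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g=2i\geq4$. Bud computed seven coefficients of the class of the divisor of Prym curves $[C,\eta]$ with $\eta\in 2C+C_{i-2}-C_i$. We give a short proof of his formulas. The divisor is a discriminant, and adjunction reduces its class to that of a theta divisor on the universal curve. The latter is found from one Riemann--Roch computation and one count of pencils.
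\end{abstract}

\section{Introduction}

Since the work of Mumford \cite{Mum} and Beauville \cite{Bea}, Prym varieties have been studied through the moduli space $\mathcal R_g$ of pairs $[C,\eta]$, where $C$ is a smooth curve of genus $g$ and $\eta$ is a line bundle of order $2$. Effective divisors on its compactification $\Rb$ are the main tool for understanding its birational geometry. Write $C_d$ for the $d$-th symmetric product of $C$. In genus $2i+1$, Farkas and Ludwig \cite{FL} used the divisor defined by $\eta\in C_i-C_i$. In genus $2i$ this condition always holds, and Bud \cite{Bud} obtained a divisor by asking two of the points to coincide.

More precisely, let $g=2i$ and let $\mu=(4,2,\ldots,2,-2,\ldots,-2)$ be of length $g-1$ and sum $0$. Consider the Hurwitz space of pairs $(C,F)$, where $F$ is a rational function, taken up to a scalar, which is not a square and satisfies
\[\dv F=2(2x_1+x_2+\cdots+x_{i-1}-x_i-\cdots-x_{2i-1})\]
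for distinct points $x_j$. The divisor $D(\mu)$ is its push-forward under $(C,F)\mapsto[C,\OO_C(\frac12\dv F)]$, and $\overline D(\mu)$ is the closure of this cycle in $\Rb$. As in Theorem 1.1 of \cite{Bud}, the $3g-3$ simple branch points are not ordered.

\begin{theorem}[Bud]\label{main}
Let $g=2i\geq 4$ and write, in $\Pic_{\mathbb Q}(\Rb)$,
\[[\overline D(\mu)]=a\lambda-b_0'\delta_0'-b_0''\delta_0''-b_0^{\ram}\delta_0^{\ram}-b_1\delta_1-b_{g-1}\delta_{g-1}-b_{1:g-1}\delta_{1:g-1}-\cdots.\]
With $N=\binom{2i-1}{i}$ and $M=2^{2i-2}$, the coefficients are
\begin{gather*}
a=\frac{12i^2+10i-2}{2i-1}N,\qquad b_0'=\frac{2i^2}{2i-1}N,\qquad b_0^{\ram}=\frac{2i^2+3i-1}{2i-1}N,\\
b_0''=\frac{4i^3}{2i-1}N-(3i-1)M,\qquad b_1=2i(4i+1)N-6(2i-1)M,\\
b_{g-1}=(6i-2)N,\qquad b_{1:g-1}=(2i+2)N.
\end{gather*}
\end{theorem}

The only earlier proof we know is Bud's, whose method is used again in \cite{Bud2} for a related divisor. It classifies the admissible covers above eight test curves and finds their multiplicities from the local rings of the Hurwitz scheme. This requires ten families of Hurwitz numbers in genus $0$, the degrees of two Hurwitz spaces over $\overline{\mathcal M}_{1,1}$, and a study of automorphisms of elliptic covers.

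We need none of these. We work with all the ways of writing $\eta\cong\OO_C(D-E)$ with $D,E\in C_i$. They form a space of degree $2N$ over $\mathcal R_g$, and $D(\mu)$ is the push-forward of the discriminant of $D$. By adjunction the discriminant has class $D^2+D\cdot K$, where $K$ is the relative canonical class. Since $D-E$ is torsion, the first term contributes only boundary classes, which can be read off at general points of the boundary. The second term is linear in $D$, so it depends only on the sum of the $2N$ divisors $D$. By a theorem of Farkas, Musta\c t\u a and Popa \cite{FMP}, this sum is the pull-back of a theta divisor.

Several ingredients come from earlier work. Farkas and Ludwig combined \cite{FMP} with Grothendieck--Riemann--Roch in odd genus, and specialization to hyperelliptic curves is used in \cite{FMP}. Van der Geer and Kouvidakis \cite{GK} computed a Hurwitz divisor on $\overline{\mathcal M}_{2k}$ by pushing forward a relation from a generically finite Hurwitz space. Like them, we identify a boundary fibre by exhibiting enough covers to exhaust the degree. The covers in Proposition \ref{split} are close relatives of those in \cite[Section 4]{Bud}. Our four test curves are among Bud's, and Proposition \ref{disjoint} is due to him; we include a proof.

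\section{Hurwitz spaces and enumerative geometry}

We work over $\mathbb C$, on moduli stacks, and with rational coefficients. Throughout,
\[n=g-1=2i-1,\qquad u=\binom{2i-2}{i-1},\qquad\text{so that}\qquad nu=iN.\]
We use the standard fact that the deformation space of a cover $C\to\PP^1$ is the product of the deformation spaces $z^e+a_2z^{e-2}+\cdots+a_e$ of its ramification points. If a function $F$ on a curve of genus $\gamma\geq2$ has $\ell$ distinct zeros and poles, then $dF/F$ has $2\gamma-2+\ell$ zeros. Hence such pairs $(C,F)$, with $F$ up to a scalar, depend on
\begin{equation}\label{dim}
2\gamma-3+\ell
\end{equation}
parameters.

\subsection{Enumerative results}

In this subsection $[C,x,y]\in\mathcal M_{n,2}$ is general.

\begin{lemma}\label{few}
A non-constant function $F$ of degree at most $g$ on $C$ has at least $n$ distinct zeros and poles outside $\{x,y\}$. If it has only $n$ on the whole of $C$, then $F(x)\neq F(y)$ and $dF(x)\neq0$.
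\end{lemma}

\begin{proof}
Suppose there are $\ell$ zeros and poles outside $\{x,y\}$. Each of $x$ and $y$ adds one parameter to \eqref{dim}, whether or not it lies in $\dv F$. Thus $2n-1+\ell\geq\dim\mathcal M_{n,2}=3n-1$. Again by \eqref{dim}, up to scalars only finitely many $F$ on $C$ have exactly $n$ zeros and poles, and $x,y$ are general with respect to these.
\end{proof}

For $k\geq0$ put $\nu_k=\binom{n}{i+k}$, and for $1\leq k\leq i$ put
\[c_k=\nu_{k-1}-\nu_k,\qquad d_k=\bigl(4k^2(2k+1)-2k\bigr)\nu_k.\]
The next counts are of a classical type; compare \cite[Theorems A and B]{HM} and \cite[Theorem 2.3]{Bud}. All loci carry their determinantal scheme structure.

\begin{lemma}\label{pencils}
Let $1\leq k\leq i$, and let $P$ be either $2x$ or $x+y$.
\begin{enumerate}
\item[(a)] The divisors $G\in C_{i-k}$ with $h^0(G+kP)\geq2$ form a reduced scheme of $c_k$ points. Each such $G$ is reduced and disjoint from $P$, and $G+kP$ is the polar divisor of a function.
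\item[(b)] The locus $\Sigma_k=\{(z,G)\in C\times C_{i-k}\mid h^0(G+2kz)\geq2\}$ has pure dimension one and is finite over $C$. For $p\in C$, the divisor $\{p\in G\}$ has degree $d_k$ on $\Sigma_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=i-k$ and $d=i+k$. The locus $C^1_d\subseteq C_d$ of divisors that move has expected codimension $s$. Let $r$ be the number of distinct points of $P$, and let $W\to\mathcal M_{n,r}$ be the space of all $(C,P,G)$ with $G+kP\in C_d^1$. Every component of $W$ has dimension at least $3n-3+r$.

Add to these data a non-constant $h\in H^0(G+kP)$, taken up to $h\mapsto\alpha h+\beta$. Let $d'\leq d$ be its degree, and let $\ell\leq s+r$ be the number of distinct points of $G+kP$. If $\ell'$ of these points are poles, then $dh$ has $2n-2+d'+\ell'$ zeros, and each of the other points adds one parameter. So the number of parameters is at most
\[2n-4+d'+\ell\leq 3n-3+r.\]
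Therefore $W$ has pure dimension $3n-3+r$, and on a dense open subset we have $h^0(G+kP)=2$, $d'=d$ and $\ell=s+r$, with $h$ simply branched away from $\infty$. There $W$ is a Hurwitz space, hence smooth. By generic smoothness this proves (a), except for the number of points.

The Hurwitz space of connected covers of $\PP^1$ of given genus and degree, with one fibre of prescribed type and simple branching elsewhere, is irreducible \cite{Klu}. So $W$ is irreducible when $r=1$, and its positive-dimensional fibres lie over a locus of codimension at least $2$ in $\mathcal M_{n,1}$. This locus does not dominate $\mathcal M_n$. Hence $\Sigma_k$ is finite over $C$, and it has the expected dimension one.

The numbers are clear for $s=0$. For $s\geq1$ the class of $C^1_d$ is $\theta^s/s!-\xi\theta^{s-1}/(s-1)!$, where $\xi$ is the class of the divisors through a fixed point \cite[VII.5]{ACGH}. Under a map $C^j\to C_d$ given by $\sum m_lz_l$ plus a fixed divisor, $\xi$ pulls back to $\sum m_l[z_l=\mathrm{pt}]$, and $\theta^j/j!$ has degree $\frac{n!}{(n-j)!}\prod m_l^2$ \cite[VIII.5]{ACGH}. Thus $C^1_d$ has degree
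\[\frac{n!}{(n-s+1)!}\Bigl(n-s+1-\sum_l\frac1{m_l}\Bigr)\prod_l m_l^2\]
on $C^s$. Taking $m=(1,\ldots,1)$ and dividing by $s!$ gives $c_k$. Taking $m=(2k,1,\ldots,1)$ and dividing by $(s-1)!$ gives $d_k$.
\end{proof}

\subsection{Combinatorial identities}

We will use the sums
\begin{equation}\label{sums}
\sum c_k=N,\qquad\sum kc_k=M,\qquad\sum k^2c_k=iN,\qquad\sum d_k=(2n-1)(iN-M).
\end{equation}
Summation by parts turns the first three into $\nu_0=N$, $\sum_{k\geq0}\nu_k=M$ and $\sum_{k\geq0}(2k+1)\nu_k$. Put $e_k=(i+k)\nu_k$, so that $e_{k+1}=(i-k-1)\nu_k$. The last two identities follow by telescoping
\[(2k+1)\nu_k=e_k-e_{k+1},\qquad d_k-(2n-1)\,2k\nu_k=4k(k-1)e_k-4(k+1)k\,e_{k+1}.\]

\subsection{A Hurwitz space over the Prym curves I}

Let $Z\to\mathcal R_g$ be the space of $(C,\eta,D,E)$ with $D,E\in C_i$ and $\OO_C(D-E)\cong\eta$. Let $Z^\circ$ be the open subset where $D\cap E=\emptyset$. We denote by $\disc(D)$ the discriminant divisor, along which $D$ is not reduced.

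\begin{lemma}\label{Z}
The subset $Z^\circ$ is smooth of dimension $3g-3$ and dense in $Z$. The image of its complement has codimension at least $2$ in $\mathcal R_g$. The map $Z\to\mathcal R_g$ has degree $2N$ and pushes $\disc(D)$ forward to $D(\mu)$.
\end{lemma}

\begin{proof}
The space $Z^\circ$ parametrizes non-square functions $F$, up to a scalar, with $F^*(0)=2D$ and $F^*(\infty)=2E$. At a point of multiplicity $m$ of $D$ or $E$, the allowed local deformations are $(z^m+a_2z^{m-2}+\cdots+a_m)^2$. So $Z^\circ$ is smooth, and it has dimension $3g-3$ by \eqref{dim}. At a general point of any component of $\disc(D)$ in $Z^\circ$, the function $F$ has type $\mu$ and the discriminant is $-4a_2$, which vanishes simply.

Suppose the common part of $D$ and $E$ has degree $j\geq1$. We have $j<i$ because $\eta$ is non-trivial. After cancelling the common part, \eqref{dim} shows that $[C,\eta]$ depends on at most $3g-3-2j$ parameters, and the point of $Z$ on at most $3g-3-j$. Every component of $Z$ has dimension at least $3g-3$, so $Z^\circ$ is dense. Finally, the difference map $C_i\times C_i\to\Pic^0(C)$ has degree $\binom{2i}{i}=2N$ by Poincar\'e's formula.
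\end{proof}

Consider triples $(Y,D,E)$, where $Y$ is a semistable curve of genus $g$ and $D,E$ are effective divisors of degree $i$ in its smooth locus, such that $D+E$ meets every unstable component. They form a proper stack over $\overline{\mathcal M}_g$: it is Hassett's space \cite{Has} with $g$ points of weight $1/g$, with the order of the points of $D$ and of $E$ forgotten. Take its fibre product with $\Rb$, and let
\[\rho\colon\Zb\to\Rb\]
be the normalization of the closure of $Z^\circ$. The involution of $\Zb$ that exchanges $D$ and $E$ preserves the fibres of $\rho$.

\subsection{A Hurwitz space over the Prym curves II}

We now describe $\Zb$ over general points of four boundary divisors; see \cite{BCF} and \cite[Section 1]{FL} for the boundary of $\Rb$. Let $C$ have genus $n$. Over $\Delta_0'$, $\Delta_0''$ and $\Delta_0^{\ram}$ the stable curve is $C/x\sim y$. The double cover induced on $C$ is respectively connected and \'etale, split, and branched at $x$ and $y$. Over $\Delta_1$ the curve is $C\cup_xT$ with $T$ elliptic, and $\eta_C$ is trivial.

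Let $\Delta$ be one of these divisors. Take a small disc, with coordinate $t$, transverse to $\Delta$ at a general point $b$. The node of the stable curve has equation $z_1z_2=t^2$ for $\Delta_0^{\ram}$, and $z_1z_2=t$ otherwise. Allowing fractional powers of $t$, the disc has $2N$ lifts to $\Zb$, which we call \emph{sheets}. The multiplicity of $\Delta$ in the push-forward of a Cartier divisor is the sum of its orders along the sheets, where $\ord t=1$.

In any one-parameter degeneration of points of $Z^\circ$, we scale $F$ so that its restriction $F_C$ to $C$ is neither $0$ nor $\infty$. Then $\deg F_C\leq g$. The double cover defined by $\eta$ is $z^2=F$, so its limit induces the cover $z^2=F_C$ on $C$.

\begin{proposition}\label{nonsplit}
Over $\Delta_0'$ and $\Delta_0^{\ram}$, the limit $(Y,D,E)$ of every sheet has $D+E$ reduced. Over $\Delta_0'$ the curve $Y$ is irreducible. Over $\Delta_0^{\ram}$ we have $Y=C\cup R$ with $R\cong\PP^1$, and $\ord_RF=\deg_R(D-E)=\pm1$.
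\end{proposition}

\begin{proof}
The cover of $C$ is not split, so $F_C$ is not constant. By Lemma \ref{few}, at least $n$ of the $n+1$ points of $D+E$ are distinct points of $C\setminus\{x,y\}$.

If $Y$ is irreducible, then $F$ is a unit at the node, so $F_C(x)=F_C(y)\neq0,\infty$. Hence we are over $\Delta_0'$, and $D+E$ is reduced by the second part of Lemma \ref{few}.

Otherwise $Y=C\cup R$, where $R$ contains exactly one point of $D+E$, and $D+E$ is again reduced. Let the two nodes have smoothing parameters $t^l$ and $t^{l'}$, and let $F_C$ have orders $m$ and $m'$ at them. Near each node, $F$ is a unit times a power of the coordinate on $C$. Therefore
\[ml=\ord_RF=m'l',\qquad m+m'=2\deg_R(D-E)=\pm2.\]
It follows that $m=m'=\pm1$, so we are over $\Delta_0^{\ram}$. Then $l+l'=2$, and so $l=l'=1$.
\end{proof}

We treat the other two divisors together. For $\Delta_1$, let $P=2x$ and let $T$ be the elliptic tail. For $\Delta_0''$, let $P=x+y$ and let $T\cong\PP^1$ join $x$ to $y$.

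\begin{proposition}\label{split}
Over $\Delta_1$ and $\Delta_0''$, the sheets, taken up to exchanging $D$ and $E$, correspond bijectively to the pairs $(k,G)$ of Lemma \ref{pencils}(a). The limit of such a sheet is
\[Y=C\cup T,\qquad D=G+D_T,\qquad E=G+E_T,\]
where $D_T$ and $E_T$ are disjoint reduced divisors of degree $k$ on $T$. The intersection number of $D$ and $E$ along the sheet is $2k(i-k)$ for $\Delta_1$, and $\frac k2(i-k)$ for $\Delta_0''$.
\end{proposition}

\begin{proof}
We construct a limit for each $(k,G)$. Let $w\colon T\to\PP^1$ be a double cover with polar divisor $P$ that is branched over $1$ and $-1$. If $T$ is elliptic, we arrange that the two corresponding ramification points differ by $\eta_T$; the third finite branch point is then general. If $T$ is rational, we take $w=(v+v^{-1})/2$. Let $\Phi_k$ be the Chebyshev polynomial, defined by $\Phi_k(\cos\alpha)=\cos k\alpha$, and put
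\[F_T=\frac{\Phi_k(w)+1}{\Phi_k(w)-1}.\]
The polynomial $\Phi_k^2-1$ has simple roots at $\pm1$, and its other roots are double. Hence $\dv F_T=2D_T-2E_T$ with $D_T,E_T$ as in the statement, and $F_T^*(1)=kP$. In the elliptic case $F_T$ is $w^2-1$ times a square, so it defines $\eta_T$. In the rational case $\sqrt{F_T}=(v^k+1)/(v^k-1)$ takes opposite values at $x$ and $y$.

Take two lines $\PP_1$ and $\PP_2$, and glue $1\in\PP_1$ to $\infty\in\PP_2$. Map $T$ to $\PP_1$ by $F_T$, and map $C$ to $\PP_2$ by a function with polar divisor $G+kP$. At each point of $G$ attach a line by its point $z=1$, and map it to $\PP_1$ by $z\mapsto z^2$. At its point $z=-1$ attach a copy of $\PP_2$. The result is an admissible cover of degree $2i$ with profile $(2,\ldots,2)$ over $0,\infty\in\PP_1$.

An admissible cover can be smoothed, preserving its profiles, so that the node of the target has smoothing parameter $\tau$ and a node of ramification index $e$ has parameter $\tau^{1/e}$; see \cite[\S4]{HM} and \cite{ACV}. The resulting function $F$ tends to $1$ on $C$ and to $F_T$ on $T$, so the double covers $z^2=F$ tend to $b$. We obtain an arc in $Z^\circ$, and contracting the rational tails shows that its limit in $\Zb$ is as stated. Along this arc $D$ and $E$ meet to order $\ord\tau$ at each of the $i-k$ points of $G$. The equation of $\Delta$ is a unit times $\tau^{1/(2k)}$ for $\Delta_1$, and a unit times $\tau^{2/k}$ for $\Delta_0''$. So the order of $D\cdot E$ divided by that of $\Delta$ is the stated number.

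It remains to compare these arcs with the sheets. Since $\dim\rho^{-1}(\Delta)\leq\dim\Delta$ and $b$ is general, the map $\rho$ has finite fibres near $b$ and is therefore open there. Thus every point above $b$ is the limit of a sheet. By \eqref{sums} we have constructed $\sum c_k=N$ such points, distinct even up to exchanging $D$ and $E$. They therefore account for all $N$ pairs of sheets. Finally, $\Zb$ is normal and $b$ is general, so $\Zb$ and the reduced preimage of $\Delta$ are smooth at the points above $b$. Near these points $D$ and $E$ meet only over $\Delta$, by Lemma \ref{Z}. Hence the ratio of the two orders does not depend on the arc.
\end{proof}

\section{Test curves}\label{tests}

Let $f\colon\cC\to\Rb$ be the universal stable curve, let $K=c_1(\omega_f)$, and let $\cT\subset\cC$ be the divisor swept out by the elliptic tails over $\Delta_1$. Fix a general curve $C$ of genus $n$ and a general point $p\in C$. The following families are standard; see \cite{MP} and \cite[Section 3]{Bud}. Their intersections with the generators of $\Pic_{\mathbb Q}(\Rb)$ that are not listed are zero.

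\subsection{Test curves of type $A$}

Attach a general pencil of plane cubics, along a base point, to a general point $x\in C$. We obtain three curves $A_{g-1}$, $A_1$ and $A_{1:g-1}$ in $\Rb$, according as $\eta$ is non-trivial only on $C$, only on the tail, or on both:
\[
\begin{array}{c|ccccccc}
&\lambda&\delta_0'&\delta_0''&\delta_0^{\ram}&\delta_1&\delta_{g-1}&\delta_{1:g-1}\\\hline
A_{g-1}&1&12&0&0&0&-1&0\\
A_1&3&0&12&12&-3&0&0\\
A_{1:g-1}&3&12&0&12&0&0&-1
\end{array}
\]
The point $p$ lifts $A_1$ to a curve $A_1^p$ in $\cC$, with $K\cdot A_1^p=\cT\cdot A_1^p=0$.

\subsection{Test curve $S$}

Attach a fixed general elliptic curve $T$ to a moving point $x\in C$, with $\eta_C$ trivial and $\eta_T$ fixed and non-trivial. This gives a curve $S$ with $\delta_1\cdot S=2-2n$. One component of the universal curve over $S$ is $C\times C$. On it, $\cT$ restricts to the diagonal, and $K$ restricts to the diagonal plus the canonical class of the second factor. So the lift $S^p=C\times\{p\}$ satisfies $K\cdot S^p=\cT\cdot S^p=1$.

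\section{Intersection numbers}

Let $\varphi\colon\mathcal Y\to\Zb$ be the universal semistable curve, with universal divisors $D$ and $E$. Let $\cD$ be the push-forward of $D$ under the stabilization map $\mathcal Y\to\cC$. It is the closure of its part over $\mathcal R_g$, and it cuts on a general fibre the sum of the $2N$ divisors $D$. In formulas for divisor classes, dots will stand for terms supported over boundary divisors other than $\Delta_0'$, $\Delta_0''$, $\Delta_0^{\ram}$ and $\Delta_1$.

\subsection{The discriminant}

\begin{proposition}\label{adjunction}
We have
\[[\overline D(\mu)]=f_*(K\cdot\cD)-\tfrac N2\delta_0^{\ram}+i(M-N)(\delta_0''+4\delta_1)+\cdots.\]
\end{proposition}

\begin{proof}
The fibres of $\varphi$ are semistable, so $c_1(\omega_\varphi)$ is the pull-back of $K$. By adjunction, $\disc(D)=\varphi_*(D\cdot(D+K))$, and likewise for $E$. Adding the two gives
\begin{equation}\label{key}
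\disc(D)+\disc(E)=\varphi_*\bigl(K\cdot(D+E)\bigr)+2\varphi_*(D\cdot E)+\varphi_*\bigl((D-E)^2\bigr).
\end{equation}
We apply $\rho_*$ and use the symmetry between $D$ and $E$. Both divisors are reduced in all the limits of Propositions \ref{nonsplit} and \ref{split}. So by Lemma \ref{Z} the left side becomes $2[\overline D(\mu)]+\cdots$. The first term on the right becomes $2f_*(K\cdot\cD)$.

By Lemma \ref{Z} and Proposition \ref{nonsplit}, the cycle $D\cdot E$ contributes nothing over $\mathcal R_g$, $\Delta_0'$ or $\Delta_0^{\ram}$. Proposition \ref{split} and \eqref{sums} give
\[\rho_*\varphi_*(D\cdot E)=\sum_k2c_k(i-k)\bigl(\tfrac k2\delta_0''+2k\delta_1\bigr)+\cdots=i(M-N)(\delta_0''+4\delta_1)+\cdots.\]

For the last term, choose $F$ over the generic points of $\Zb$. On $\mathcal Y$ we have $\dv F=2(D-E)+V$ with $V$ vertical, so $(D-E)^2=-\frac12V\cdot(D-E)$. Whole fibres contribute nothing to this product, and neither do components of fibres on which $D-E$ has degree zero. By Propositions \ref{nonsplit} and \ref{split}, only the component $R$ over $\Delta_0^{\ram}$ remains. It contributes $-\frac12\ord_RF\cdot\deg_R(D-E)=-\frac12$ on each of the $2N$ sheets. So the last term of \eqref{key} becomes $-N\delta_0^{\ram}+\cdots$.
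\end{proof}

\subsection{A divisor on the universal curve}

Recall Mumford's formula
\[\kappa=f_*(K^2)=12\lambda-\delta_0'-\delta_0''-2\delta_0^{\ram}-\delta_1-\cdots.\]

\begin{proposition}\label{theta}
There are rational numbers $\beta_0$ and $\beta_1$ such that
\[[\cD]=uK+(u-2M)\cT+f^*\beta+\cdots,\]
where
\[\beta=(5u-N)\lambda-\tfrac u2\delta_0'-\bigl(u-\tfrac N4\bigr)\delta_0^{\ram}-\beta_0\delta_0''-\beta_1\delta_1.\]
\end{proposition}

\begin{proof}
Let $U\subset\Rb$ consist of $\mathcal R_g$ and the one-nodal points of $\Delta_0'$ and $\Delta_0^{\ram}$. Over $U$ we have the universal Prym curve, whose projection we also call $f$. Its Prym bundle $\eta$ satisfies $f_*(K\cdot\eta)=0$ and $f_*(\eta\cdot\eta)=-\frac12\delta_0^{\ram}$ \cite[Proposition 1.6]{FL}. Define a bundle $Q$ of rank $n$ by
\[0\to\omega_f^{-1}\to f^*(f_*\omega_f)^\vee\to Q\to0,\]
and put $\cE=\wedge^iQ\otimes\eta$, which has rank $N$. Let $\cC^\circ$ be the complement of the nodes in $\cC|_U$. For a point $q\in\cC^\circ$ on a Prym curve $X$ we have $\chi(X,\cE(-q))=0$. So the locus $\Theta\subseteq\cC^\circ$ where $H^0(X,\cE(-q))\neq0$ is the zero scheme of a determinant. We claim that $\Theta=\cD$ on $\cC^\circ$.

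\emph{Smooth curves.} By \cite{FMP}, for every smooth non-hyperelliptic curve $X$ of genus $2i$,
\[\{L\in\Pic^{-1}(X)\mid H^0(\wedge^iQ\otimes L)\neq0\}=X_{i-1}-X_i.\]
The theta divisor of $\wedge^iQ$ and the push-forward of $X_{i-1}\times X_i$ thus have the same irreducible support. Both have class $N\theta$, so they are equal as cycles, and the same holds in the universal Picard variety over the non-hyperelliptic locus. Pull this equality back along $q\mapsto\eta(-q)$. The resulting fibre product is the divisor $\{q\in D\}$ over $Z$, which has the expected dimension and is generically reduced by Lemma \ref{Z}. The hyperelliptic locus has codimension $g-2\geq2$, so $\Theta=\cD$ over $\mathcal R_g$.

\emph{Nodal curves.} The preimages of $\Delta_0'$ and $\Delta_0^{\ram}$ in $\cC^\circ$ are irreducible, so it suffices to find a point of each outside $\Theta$. Let $X$ have stable model $\Gamma/x\sim y$, where $\Gamma$ is hyperelliptic of genus $n$ and $x+y$ belongs to the hyperelliptic pencil $H$. The pencil descends to $X$, and the canonical map of $X$ factors through a rational normal curve. Hence $Q\cong H^{\oplus n}$ and $\cE\cong L^{\oplus N}$ on $X$, with $L=H^i\otimes\eta$. Choose a non-effective theta characteristic $\vartheta$ and a Weierstrass point $o$ on $\Gamma$.
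\begin{itemize}
\item For $\Delta_0'$ take $\eta_\Gamma=\vartheta\otimes H^{1-i}$. Then $L_\Gamma(-x-y)=\vartheta$, so a section of $L$ is determined by its value at the node.
\item For $\Delta_0^{\ram}$ take $\eta_\Gamma=\vartheta(o)\otimes H^{-i}$, a square root of $\OO_\Gamma(-x-y)$. Since $L$ has degree $1$ on the exceptional component, $H^0(X,L)$ injects into $H^0(\Gamma,\vartheta(o))\cong\mathbb C$.
\end{itemize}
In both cases $H^0(X,L(-q))=0$ for general $q\in\Gamma$. This proves the claim.

\emph{The class.} We may ignore classes of codimension two pulled back from $U$. Then $c_1(Q)=K-\lambda$ and $\ch_2(Q)=-K^2/2$. Since $\binom{n-2}{i-1}=\binom{n-2}{i-2}=\frac u2$, the splitting principle gives
\[c_1(\wedge^iQ)=u(K-\lambda),\qquad\ch_2(\wedge^iQ)=\tfrac u2\ch_2(Q)+\tfrac u4c_1(Q)^2=-\tfrac u2K\lambda.\]
By Grothendieck--Riemann--Roch,
\[c_1(Rf_*\cE)=N\lambda+f_*\bigl(\ch_2(\cE)-\tfrac12K\cdot c_1(\cE)\bigr)=N\lambda-\tfrac u2\kappa-\tfrac N4\delta_0^{\ram}.\]
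The sequence $0\to\cE(-q)\to\cE\to\cE_q\to0$ shows that $[\Theta]=c_1(\cE)-f^*c_1(Rf_*\cE)$. As $\eta$ is torsion on $\cC^\circ$, this equals $uK+f^*\beta$ there.

The nodes have codimension two in $\cC$, so only the coefficient $\gamma$ of $\cT$ remains to be found. On a general tail $T$ we have $K\cdot T=1$ and $\cT\cdot T=-1$. Proposition \ref{split} gives $\cD\cdot T=2\sum kc_k=2M$. Hence $u-\gamma=2M$.
\end{proof}

\subsection{Intersection with the test curves}

Consider an arc in $Z^\circ$, with parameter $t$, whose Prym curves tend to a point $[C\cup_xT,\eta]$ of one of our test curves. The tail $T$ may be nodal. Let $D_0,E_0\in C_i$ be the limits of $D,E$ after contracting $T$ to $x$. Then $\dv F_C=2D_0-2E_0$: this is clear away from $x$, and it follows at $x$ by comparing degrees. In particular $\eta_C\cong\OO_C(D_0-E_0)$.

\begin{proposition}\label{disjoint}
The divisor $\overline D(\mu)$ is disjoint from $A_{g-1}$ and $A_{1:g-1}$.
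\end{proposition}

\begin{proof}
Otherwise there is an arc as above with $F$ of type $\mu$ and $\eta_C$ non-trivial. Then $F_C$ is not constant, and $D_0+E_0$ has at most $n$ distinct points. By Lemma \ref{few}, none of these points is $x$, and $dF_C(x)\neq0$. Near $T$ the divisor of $F$ is therefore a multiple of $T$, and this multiple is zero because $T^2<0$. So $F$ is regular near $T$, constant on $T$, and a local coordinate on $C$ at $x$. For small $t\neq0$, it then maps a subsurface of genus one of the fibre properly onto a disc with degree one. This is impossible.
\end{proof}

\begin{lemma}\label{support}
Let $[C\cup_xT,\eta]$ be a point of $A_1$ or $S$. If $q\in C\setminus\{x\}$ lies on $\cD$, then $q\in G$ for some $k$ and some $(x,G)\in\Sigma_k$.
\end{lemma}

\begin{proof}
Choose an arc as above with $q\in D_0$. The bundle $\eta_C$ is trivial, and the general curve $C$ of genus $2i-1$ has no $g^1_i$. Hence $D_0=E_0=G+kx$ for some $k\geq0$, with $x\notin G$, and $F_C$ is constant. Scale $F$ to be $1$ along a section through a general point of $C$, and write $F=1+t^eh$ with $h_C\neq0,\infty$. The function $h_C$ vanishes at that point, so it is not constant. Its poles are bounded by $2E_0=2G+2kx$.

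Near a point of $G$ we can write $F=\phi^2$, where $\phi$ has poles bounded by $E$ and $\phi_C=1$. The function $(\phi-1)/t^e=h/(\phi+1)$ restricts to $h_C/2$ and has poles bounded by $E$. So the poles of $h_C$ are in fact bounded by $G+2kx$. Thus $h^0(G+2kx)\geq2$, and $k\geq1$ because $C$ has no $g^1_i$.
\end{proof}

\begin{proposition}\label{numbers}
We have $\cD\cdot A_1^p=0$ and $\cD\cdot S^p=2(2n-1)(iN-M)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{support} and \ref{pencils}(b), the divisor $\cD$ meets the component $C$ of $C\cup_xT$ within a finite set that depends only on $x$. As $p$ is general, $\cD$ is disjoint from $A_1^p$.

For the same reason, the restriction of $\cD$ to the surface $C\times C$ over $S$ contains no fibre $\{x\}\times C$. By Proposition \ref{split} it cuts the divisor $2\sum_{(k,G)}G$ on a general fibre. By Lemma \ref{pencils} it is therefore twice the sum of the push-forwards of the curves $\{(x,G,q)\mid(x,G)\in\Sigma_k,\ q\in G\}$. Its degree on $C\times\{p\}$ is $2\sum d_k$, which is given by \eqref{sums}.
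\end{proof}

\subsection{Conclusions (Proof of Theorem \ref{main})}

By Proposition \ref{theta} and Section \ref{tests}, the two equalities of Proposition \ref{numbers} read
\[u-4\beta_0+\beta_1=0,\qquad 2u-2M+(2n-2)\beta_1=2(2n-1)(nu-M).\]
Hence $\beta_1=(4i-1)u-2M$ and $\beta_0=iu-\frac M2$. Proposition \ref{theta} also gives
\[f_*(K\cdot\cD)=u\kappa+(u-2M)\delta_1+2n\beta+\cdots.\]
We substitute this into Proposition \ref{adjunction} and use $nu=iN$:
\begin{align*}
a&=12u+2n(5u-N)&&=12u+(6i+2)N,\\
b_0'&=u+nu&&=2iu,\\
b_0^{\ram}&=2u+2n\bigl(u-\tfrac N4\bigr)+\tfrac N2&&=2u+(i+1)N,\\
b_0''&=u+2n\beta_0-i(M-N)&&=u+(2i^2+i)N-(3i-1)M,\\
b_1&=2M+2n\beta_1-4i(M-N)&&=2i(4i+1)N-6(2i-1)M.
\end{align*}
Since $u=\frac{i}{2i-1}N$, these are the stated values. Finally, Proposition \ref{disjoint} gives
\[b_{g-1}=12b_0'-a=(6i-2)N,\qquad b_{1:g-1}=4b_0'+4b_0^{\ram}-a=(2i+2)N.\]
This completes the proof. \hfill$\square$

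\end{document}
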